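\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{{\mathbf U}^\imath}
\newcommand{\tK}{\widetilde K}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vs}{\varsigma}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\act}{\triangleright}

\begin{document}

\title[The Serre presentation of $\imath$quantum groups by interpolation]
{The Serre presentation of $\imath$quantum groups\\ by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary and self-contained proof of the Serre presentation, due to Chen, Lu and Wang, of the quasi-split $\imath$quantum groups of Kac-Moody type with general parameters. The $\imath$Serre relation is reduced to the equality of two polynomials in two commuting variables. These agree in their top two degrees and have enough common zeros to be equal.
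\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\U$ be the quantum group of a symmetrizable generalized Cartan matrix $(a_{ij})_{i,j\in I}$, and let $\tau$ be a diagram involution. The quasi-split $\imath$quantum group $\Ui$ of Letzter \cite{Le99} and Kolb \cite{Ko14} is the coideal subalgebra of $\U$ generated by a torus and by the elements
\[
B_i=F_i+\vs_iE_{\tau i}\tK_i^{-1}+\kappa_i\tK_i^{-1}\qquad(i\in I).
\]
The $B_i$ satisfy the $q$-Serre relations up to lower terms \cite{Le03,Ko14}. For a pair $i\ne j$ with $\tau i=j$, these terms were found by Balagovi\'c and Kolb \cite{BK15}. For $\tau i=i$, Chen, Lu and Wang \cite{CLW18} absorbed them into the $\imath$divided powers of \cite{BW18,BeW18} and obtained the \emph{$\imath$Serre relation}
\begin{equation}\label{eq:intro}
\sum_{n=0}^{1-a_{ij}}(-1)^nB^{(n)}_{i,\ov{a_{ij}}+\ov p}\,B_j\,B^{(1-a_{ij}-n)}_{i,\ov p}=0\qquad(\ov p\in\Z_2).
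\end{equation}
This completed an explicit presentation of $\Ui$. Their proof inserts the PBW expansions of \cite{BeW18} into \eqref{eq:intro}, and ends with a $q$-binomial identity in six variables.

The shortest later proof of \eqref{eq:intro} that we know is Carlini's \cite{Ca23}. He treats $\ov p=\ov0$ and $\kappa=0$ by means of the adjoint action, and obtains higher order relations as well. His argument takes three results as input: the PBW expansion of the $\imath$divided powers \cite{BeW18}, the formula for their coproduct \cite{CW23}, and the vanishing of $B^{(n+1)}_{i,\ov n}$ on the simple module of dimension $n+1$ \cite{BeW18}. Defining relations in other forms are derived in \cite{DC19,CKY21,KY21,CRZ26}, and \cite{BWW25} contains another proof of the relation for $\tau i=j$.

\subsection{}
In this paper we prove the whole of \cite[Theorem 3.1]{CLW18}, stated below as Theorem~\ref{thm:Serre}. This includes \eqref{eq:intro} for both parities and all parameters, the relation of Balagovi\'c and Kolb, and the completeness of the relations. We assume no result on $\imath$quantum groups. The only facts quoted are the $q$-binomial theorem and the coproduct and triangular decomposition of $\U$. About the $\imath$divided powers we use only their leading terms and their roots, both of which are visible in the definition.

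\subsection{}
The proof of \eqref{eq:intro} has three steps. Put $N=-a_{ij}$, and let $x$ and $y$ be left and right multiplication by $B_i$. Then \eqref{eq:intro} says that a certain polynomial $Q_{\ov p}(x,y)$ of degree $N+1$ annihilates $B_j$. Assume for this sketch that $q_i\vs_i=1$.
\begin{enumerate}
\item The $q$-Serre relation of $\U$ says that $F_j$ is annihilated by a polynomial $P_{N+1}(x,y)$, which is given by a three-term recursion.
\item A telescoping product solves this recursion. It shows that $P_{N+1}$ vanishes at the pairs of $q_i$-integers $([\nu],[\la])$ with $|\nu|+|\la|\le N$ and $\nu+\la\equiv N\pmod 2$.
\item At those pairs with $\ov\la=\ov p$, \emph{every summand} of $Q_{\ov p}$ vanishes. The difference $P_{N+1}-Q_{\ov p}$ has degree less than $N$, and these zeros force it to be $0$.
\end{enumerate}
An anti-involution of $\U$ then passes from $F_j$ to $B_j$. The formula behind step (1) also gives the relations with $\tau i\ne i$.

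\subsection{}
Several ingredients are borrowed. Step (1) is Lusztig's calculation \cite[Lemma 7.1.2]{Lu93}. It amounts to using the adjoint action, as Carlini does, and his paper is the closest to ours. Recursions of the same shape appear in \cite[Theorem C]{CLW21}, where they are checked for explicit sums of $\imath$divided powers by a long computation, and in \cite{Z22}. Deformed Serre relations are encoded by polynomials in two variables in \cite{BV14,CKY21}. Step (2) is Koornwinder's spectral theorem \cite{Koo93}, which we reprove using the generating function of the dual $q$-Krawtchouk polynomials \cite[\S3.17]{KS96}. The reduction to $F_j$ is modeled on \cite[Lemma 4.1]{CLW18}. The completeness argument is that of \cite{Le03,Ko14}, and twisting by a character to change $\kappa$ is a known device, cf.\ \cite{DK19}.

Step (3) is what removes the computations with $\imath$divided powers, and we have not seen it elsewhere.

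\subsection{}
Section~\ref{sec:prelim} sets up notation. In Section~\ref{sec:main} we state the presentation and deduce it from Proposition~\ref{prop:reduction} and Theorem~\ref{thm:P=Q}. These two statements are proved, independently of each other, in Sections~\ref{sec:reduction} and~\ref{sec:identity}.

\section{The preliminaries}\label{sec:prelim}

\subsection{Quantum groups}
Fix a Cartan datum $(I,\cdot)$ and an $X$-regular and $Y$-regular root datum $(Y,X,\langle\cdot,\cdot\rangle)$ of this type \cite{Lu93}, with simple roots $\alpha_i\in X$ and coroots $h_i\in Y$. Put $a_{ij}=\langle h_i,\alpha_j\rangle$, $\epsilon_i=i\cdot i/2$ and $q_i=q^{\epsilon_i}$. Let $\K$ be a field of characteristic $0$ and $q$ an indeterminate. We write
\[
[n]_i=\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}},\qquad [n]_i^!=[1]_i\cdots[n]_i,\qquad (z;t)_n=\prod_{l=0}^{n-1}(1-zt^l),
\]
and $u_i^{(n)}=u_i^n/[n]_i^!$ for $u_i=E_i,F_i,B_i$.

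The $\K(q)$-algebra $\U$ has generators $E_i,F_i$ $(i\in I)$ and $K_\mu$ $(\mu\in Y)$. With $\tK_i=K_{\epsilon_ih_i}$, its relations are
\begin{gather*}
K_0=1,\qquad K_\mu K_{\mu'}=K_{\mu+\mu'},\qquad [E_i,F_j]=\delta_{ij}\frac{\tK_i-\tK_i^{-1}}{q_i-q_i^{-1}},\\
K_\mu E_i=q^{\langle\mu,\alpha_i\rangle}E_iK_\mu,\qquad K_\mu F_i=q^{-\langle\mu,\alpha_i\rangle}F_iK_\mu,
\end{gather*}
together with the $q$-Serre relations: for $i\ne j$,
\[
\sum_{r+s=1-a_{ij}}(-1)^sE_i^{(r)}E_jE_i^{(s)}=0=\sum_{r+s=1-a_{ij}}(-1)^sF_i^{(r)}F_jF_i^{(s)}.
\]

We use two standard facts \cite[Chapters 3 and 33]{Lu93}. First, there is an algebra homomorphism $\Delta:\U\to\U\otimes\U$ with
\[
\Delta(E_i)=E_i\otimes1+\tK_i\otimes E_i,\quad \Delta(F_i)=F_i\otimes\tK_i^{-1}+1\otimes F_i,\quad \Delta(K_\mu)=K_\mu\otimes K_\mu.
\]
Second, multiplication $\U^-\otimes\U^0\otimes\U^+\to\U$ is bijective. Here $\U^0$ has basis $\{K_\mu\}$, and $\U^-$ (resp.\ $\U^+$) is the algebra on the $F_i$ (resp.\ $E_i$) subject only to the $q$-Serre relations.

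\subsection{The $\imath$quantum group $\Ui$}
Let $\tau$ be an involution of $(I,\cdot)$, possibly the identity. We assume that it extends to involutions of $X$ and $Y$ preserving the pairing, and put $Y^\imath=\{\mu\in Y\mid\tau\mu=-\mu\}$. Choose $\vs_i\in\K(q)^\times$ and $\kappa_i\in\K(q)$ such that
\begin{align}
\kappa_j&=0\quad\text{unless $\tau j=j$ and $a_{ij}$ is even for all $i$ with $\tau i=i$},\label{eq:kappa}\\
\vs_i&=\vs_{\tau i}\quad\text{if }a_{i,\tau i}=0.\label{eq:vs}
\end{align}
Then $\Ui=\Ui_{\vs,\kappa}$ is the subalgebra of $\U$ generated by
\begin{equation}\label{eq:B}
B_i=F_i+\vs_iE_{\tau i}\tK_i^{-1}+\kappa_i\tK_i^{-1}\quad(i\in I),\qquad K_\mu\quad(\mu\in Y^\imath).
\end{equation}

The next lemma is a $\tau$-twisted form of \cite[19.1.1]{Lu93}.

\begin{lem}\label{lem:rho}
For each $z\in\K(q)^\times$ there is a $\K(q)$-linear anti-involution $\rho_z$ of $\U$ with
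\[
F_i\mapsto zE_{\tau i}\tK_i^{-1},\qquad E_i\mapsto z^{-1}\tK_iF_{\tau i},\qquad K_\mu\mapsto K_{\tau\mu}.
\]
\end{lem}

\begin{proof}
The relations involving $K_\mu$ are preserved because the pairing is $\tau$-invariant. Since $i\cdot\tau j=j\cdot\tau i$, the image of $[E_i,F_j]$ is $\tK_i[E_{\tau j},F_{\tau i}]\tK_j^{-1}$, as required. By the same symmetry, collecting the $\tK$'s in the image of a monomial in the $F$'s, or in the $E$'s, produces a power of $q$ that does not depend on the order of the letters. So each $q$-Serre relation is sent to a multiple of another. Finally, $\rho_z^2$ fixes the generators.
\end{proof}

\section{A Serre presentation of $\Ui$ and a polynomial identity}\label{sec:main}

\subsection{$\imath$divided powers}
Let $\tau i=i$ and $c_i=q_i\vs_i$. For $\ov p\in\Z_2$, the $\imath$divided powers are $B^{(n)}_{i,\ov p}=b^{(n)}_{i,\ov p}(B_i)$, where
\begin{align*}
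[2m]_i^!\,b^{(2m)}_{i,\ov1}(x)&=\prod_{l=1}^m\big(x^2-c_i[2l-1]_i^2\big),&
[2m+1]_i^!\,b^{(2m+1)}_{i,\ov1}(x)&=x\prod_{l=1}^m\big(x^2-c_i[2l-1]_i^2\big),\\
[2m]_i^!\,b^{(2m)}_{i,\ov0}(x)&=\prod_{l=1}^m\big(x^2-c_i[2l-2]_i^2\big),&
[2m+1]_i^!\,b^{(2m+1)}_{i,\ov0}(x)&=x\prod_{l=1}^m\big(x^2-c_i[2l]_i^2\big).
\end{align*}
Fix a square root of $c_i$ in an extension of $\K(q)$. We read off that
\begin{gather}
[n]_i^!\,b^{(n)}_{i,\ov p}(x)=x^n+(\text{terms of degree}\le n-2),\label{eq:lead}\\
b^{(n)}_{i,\ov\la}\big(\sqrt{c_i}\,[\la]_i\big)=0\qquad\text{for all $\la\in\Z$ with }|\la|<n.\label{eq:roots}
\end{gather}

\subsection{A Serre presentation of $\Ui$}
Choose $\ov{p_i}\in\Z_2$ for each $i$.

\begin{thm}[{\cite[Theorem 3.1]{CLW18}}]\label{thm:Serre}
The algebra $\Ui_{\vs,\kappa}$ is presented by the generators $B_i$ $(i\in I)$, $K_\mu$ $(\mu\in Y^\imath)$ and the relations
\begin{equation}\label{R1}
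K_\mu K_{-\mu}=1,\qquad K_\mu K_{\mu'}=K_{\mu+\mu'},\qquad K_\mu B_i=q^{-\langle\mu,\alpha_i\rangle}B_iK_\mu,
\end{equation}
together with one relation for each pair $i\ne j$, in which $N=-a_{ij}$:
\begin{align}
\sum_{n=0}^{N+1}(-1)^nB_i^{(n)}B_jB_i^{(N+1-n)}&=0\qquad\text{if }\tau i\notin\{i,j\};\label{R2}\\
\sum_{n=0}^{N+1}(-1)^{n+N}B_i^{(n)}B_jB_i^{(N+1-n)}
&=\frac{B_i^{(N)}}{q_i-q_i^{-1}}\Big(q_i^{-N}(q_i^{-2};q_i^{-2})_N\,\vs_j\tK_i\tK_j^{-1}\label{R3}\\
&\qquad-(q_i^2;q_i^2)_N\,\vs_i\tK_j\tK_i^{-1}\Big)\qquad\text{if }\tau i=j;\notag\\
\sum_{n=0}^{N+1}(-1)^nB^{(n)}_{i,\ov N+\ov{p_i}}B_jB^{(N+1-n)}_{i,\ov{p_i}}&=0\qquad\text{if }\tau i=i.\label{R4}
\end{align}
\end{thm}

\begin{rem}
The statement in \cite{CLW18} also lists $B_iB_j=B_jB_i$ for $a_{ij}=0$ and $\tau i\ne j$. This is the case $N=0$ of \eqref{R2} and \eqref{R4}. The last relation in \eqref{R1} is printed there with $q_i$ in place of $q$; the relations of $\U$ require $q$.
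\end{rem}

\subsection{Reduction to a polynomial identity}\label{subsec:notation}
When a pair $i\neq j$ is fixed, we write
\[
N=-a_{ij},\quad v=q_i,\quad c=q_i\vs_i,\quad [n]=[n]_i,\quad [n]!=[n]_i^!,\quad b^{(n)}_{\ov p}=b^{(n)}_{i,\ov p}.
\]
Let the commutative ring $\K(q)[x,y]$ act on $\U$ by $x\act u=B_iu$ and $y\act u=uB_i$. Put $D_m=x-v^{2m-N}y$. The $q$-binomial theorem reads
\begin{equation}\label{eq:S}
S:=D_0D_1\cdots D_N=[N+1]!\sum_{r+s=N+1}(-1)^s\frac{x^r}{[r]!}\,\frac{y^s}{[s]!}.
\end{equation}

For $\tau i=i$ we introduce two deformations of $S$. The first is
\begin{equation}\label{eq:Q}
Q_{\ov p}(x,y)=[N+1]!\sum_{r+s=N+1}(-1)^s\,b^{(r)}_{\ov N+\ov p}(x)\,b^{(s)}_{\ov p}(y),
\end{equation}
so that \eqref{R4} says $Q_{\ov{p_i}}\act B_j=0$. Exchanging $r$ and $s$ gives
\begin{equation}\label{eq:sym}
S(y,x)=(-1)^{N+1}S(x,y),\qquad Q_{\ov p}(y,x)=(-1)^{N+1}Q_{\ov N+\ov p}(x,y).
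\end{equation}
The second is $P_{N+1}$, where $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{eq:P}
P_{m+1}=D_mP_m-c\,v^{2m-N-1}[m][N+1-m]\,P_{m-1}\qquad(m\ge0).
\end{equation}

\begin{prop}\label{prop:reduction}
Suppose that $P_{N+1}=Q_{\ov0}=Q_{\ov1}$ whenever $\tau i=i\neq j$. Then \eqref{R2}--\eqref{R4} hold in $\Ui_{\vs,0}$.
\end{prop}

\subsection{A polynomial identity}

\begin{thm}\label{thm:P=Q}
For all $N\ge0$ and $\ov p\in\Z_2$ we have $P_{N+1}=Q_{\ov p}$.
\end{thm}

In particular $Q_{\ov0}=Q_{\ov1}$, which is \cite[Corollary 3.2]{CLW18}.

\subsection{Proof of Theorem~\ref{thm:Serre}}
We grant Proposition~\ref{prop:reduction} and Theorem~\ref{thm:P=Q}. Let $\mathbf A$ be the algebra defined by \eqref{R1}--\eqref{R4}; it does not depend on $\kappa$. We must show that sending its generators to the elements \eqref{eq:B} defines an injective homomorphism $\pi_\kappa:\mathbf A\to\U$.

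\smallskip
\emph{If $\pi_\kappa$ exists, it is injective.} For a word $w$ in $I$, let $F_w$ and $B_w$ be the corresponding monomials. Choose a set $\mathcal W$ of words such that $\{F_w\}_{w\in\mathcal W}$ is a basis of $\U^-$. By \eqref{eq:lead}, each of \eqref{R2}--\eqref{R4} equates the $q$-Serre expression in $B_i,B_j$ with a combination of elements $B_wK_\mu$ having shorter words. The $q$-Serre relations define $\U^-$, so induction on the length shows that the $B_wK_\mu$ with $w\in\mathcal W$ and $\mu\in Y^\imath$ span $\mathbf A$. Grade $\U$ by $\deg F_i=1$, $\deg E_i=-1$ and $\deg K_\mu=0$. The top components of the $\pi_\kappa(B_wK_\mu)$ are the $F_wK_\mu$, and these are linearly independent. Hence $\pi_\kappa$ is injective.

\smallskip
\emph{The map $\pi_0$ exists.} For $\mu\in Y^\imath$ we have $\langle\mu,\alpha_{\tau i}\rangle=-\langle\mu,\alpha_i\rangle$, which gives \eqref{R1}. The other relations hold by Proposition~\ref{prop:reduction} and Theorem~\ref{thm:P=Q}. So we may identify $\mathbf A$ with $\Ui_{\vs,0}$.

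\smallskip
\emph{The map $\pi_\kappa$ exists.} We claim that $B_i\mapsto\kappa_i$, $K_\mu\mapsto1$ defines a character $\chi$ of $\mathbf A$. If $\kappa_i\neq0$, then $\tau i=i$ and so $\langle\mu,\alpha_i\rangle=0$; this gives \eqref{R1}. In \eqref{R2} and \eqref{R3} we have $\kappa_i=0$. So both sides become $0$, where for \eqref{R3} with $N=0$ we use \eqref{eq:vs}. Relation \eqref{R4} becomes $\kappa_jQ_{\ov{p_i}}(\kappa_i,\kappa_i)=0$. If $\kappa_j\ne0$, then $N$ is even by \eqref{eq:kappa}, and $Q_{\ov{p_i}}(x,x)=0$ by \eqref{eq:sym}. The claim follows.

For the generators of $\mathbf A=\Ui_{\vs,0}$ we have
\[
\Delta(B_i)=B_i\otimes\tK_i^{-1}+1\otimes F_i+\vs_i\tK_{\tau i}\tK_i^{-1}\otimes E_{\tau i}\tK_i^{-1}.
\]
Thus $\Delta(\mathbf A)\subset\mathbf A\otimes\U$, and $\pi_\kappa=(\chi\otimes\mathrm{id})\circ\Delta$ is the required homomorphism. \qed

\section{Reduction of the relations to a polynomial identity}\label{sec:reduction}

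In this section we prove Proposition~\ref{prop:reduction}. Let $\kappa=0$ and fix $i\ne j$. In addition to the notation of \S\ref{subsec:notation}, write $B=B_i$, $F=F_i$ and $K=\tK_i$.

\subsection{Reduction to $F_j$}
The anti-involution $\rho=\rho_{\vs_i}$ of Lemma~\ref{lem:rho} exchanges the two summands of $B$, so it fixes $B$. Moreover $B_j=F_j+\vs_j\vs_i^{-1}\rho(F_j)$. Hence, for any polynomial $\phi$ with $\phi(y,x)=(-1)^{N+1}\phi(x,y)$,
\begin{equation}\label{eq:half}
\phi\act B_j=\phi\act F_j+(-1)^{N+1}\vs_j\vs_i^{-1}\rho(\phi\act F_j).
\end{equation}

To compute the action on $F_j$, put
\[
f_{-1}=0,\qquad f_0=F_j,\qquad f_{m+1}=Ff_m-v^{2m-N}f_mF\quad(m\ge0).
\]
By \eqref{eq:S}, the $q$-Serre relation says that $f_{N+1}=0$. Since $K^{-1}f_m=v^{2m-N}f_mK^{-1}$, we have
\begin{equation}\label{eq:key}
D_m\act f_m=f_{m+1}+\vs_iv^{2m-N}[E_{\tau i},f_m]K^{-1}.
\end{equation}
The three relations correspond to the three possibilities for this commutator.

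\subsection{The case $\tau i\notin\{i,j\}$}
The commutator is zero. So $S\act F_j=f_{N+1}=0$, and \eqref{eq:half} gives $S\act B_j=0$. This is \eqref{R2}.

\subsection{The case $\tau i=i$}
We claim that $[E_i,f_m]=[m][N+1-m]f_{m-1}K$. This is clear for $m=0$. If it holds for $m$, then
\begin{align*}
[E_i,f_{m+1}]&=\big([E_i,F]f_m-v^{2m-N}f_m[E_i,F]\big)+\big(F[E_i,f_m]-v^{2m-N}[E_i,f_m]F\big)\\
&=[N-2m]f_mK+[m][N+1-m]f_mK\\
&=[m+1][N-m]f_mK.
\end{align*}
Now \eqref{eq:key} is the recursion \eqref{eq:P}, so $f_m=P_m\act F_j$ for all $m$. In particular $P_{N+1}\act F_j=0$. By hypothesis $P_{N+1}=Q_{\ov0}=Q_{\ov1}$, so \eqref{eq:sym} allows us to take $\phi=Q_{\ov p}$ in \eqref{eq:half}. We obtain $Q_{\ov p}\act B_j=0$, which is \eqref{R4}.

\subsection{The case $\tau i=j$}
Here $q_j=v$. Put $k=\tK_jK^{-1}$ and $k'=\tK_j^{-1}K^{-1}$. Since $E_j$ commutes with $F$ and $\tK_jF=v^NF\tK_j$, the recursion for $f_m$ gives
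\begin{equation}\label{eq:comm}
(v-v^{-1})[E_j,f_m]K^{-1}=\delta_{m,0}\,k-(v^{-2N};v^2)_m\,F^mk'.
\end{equation}
With $e=B-F$ we have $kB=v^{N+2}Bk$, $k'B=(v^{2-N}F+v^{N-2}e)k'$ and $eF=v^2Fe$. Therefore, for $m\ge1$,
\begin{equation}\label{eq:Dk}
\begin{split}
D_m\act B^{m-1}k&=(1-v^{2m+2})B^mk,\\
D_m\act F^{m-1}k'&=(1-v^{2m+2-2N})F^mk'.
\end{split}
\end{equation}
Let $\gamma_m=1+v^2+\dots+v^{2m-2}=v^{m-1}[m]$. We claim that, for $m\ge1$,
\[
(D_0\cdots D_{m-1})\act F_j=f_m+\frac{\vs_iv^{-N}\gamma_m}{v-v^{-1}}\Big((v^2;v^2)_{m-1}B^{m-1}k-(v^{2-2N};v^2)_{m-1}F^{m-1}k'\Big).
\]
For $m=1$ this is \eqref{eq:key} combined with \eqref{eq:comm}. To pass from $m$ to $m+1$, apply $D_m$ and use \eqref{eq:key}--\eqref{eq:Dk}. The coefficients of $B^mk$ and $F^mk'$ come out as claimed because
\begin{align*}
\gamma_m(1-v^{2m+2})&=\gamma_{m+1}(1-v^{2m}),\\
\gamma_m(1-v^{2m+2-2N})+v^{2m}(1-v^{-2N})&=\gamma_{m+1}(1-v^{2m-2N}).
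\end{align*}

Take $m=N+1$. Since $f_{N+1}=0$ and $(v^{2-2N};v^2)_N=\delta_{N,0}$, we get
\[
\frac{v-v^{-1}}{[N+1]!}\,S\act F_j=\vs_i(v^2;v^2)_NB^{(N)}k-\delta_{N,0}\,\vs_ik'.
\]
We have $\rho(k')=k'$ and $\rho(B^{(N)}k)=v^{-N(N+2)}B^{(N)}k^{-1}$, and also $(v^2;v^2)_N=(-1)^Nv^{N(N+1)}(v^{-2};v^{-2})_N$. So \eqref{eq:half} yields
\[
\frac{v-v^{-1}}{[N+1]!}\,S\act B_j=B^{(N)}\Big(\vs_i(v^2;v^2)_Nk-\vs_jv^{-N}(v^{-2};v^{-2})_Nk^{-1}\Big)+\delta_{N,0}(\vs_j-\vs_i)k'.
\]
The last term is zero by \eqref{eq:vs}. The left side of \eqref{R3} equals $-(S\act B_j)/[N+1]!$, so \eqref{R3} follows. This proves Proposition~\ref{prop:reduction}. \qed

\section{The polynomial identity}\label{sec:identity}

In this section we prove Theorem~\ref{thm:P=Q}. We work over $\K(q)(\sqrt c)$ and put $\theta_\la=\sqrt c\,[\la]$ for $\la\in\Z$. These scalars are pairwise distinct.

\subsection{Zeros of $P_{N+1}$}

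\begin{lem}\label{lem:zeros}
Let $\la,d\in\Z$ with $0\le d\le N$, and put $\nu=\la-N+2d$. Then $P_{N+1}(\theta_\nu,\theta_\la)=0$.
\end{lem}

\begin{proof}
Consider the following polynomial of degree $N$ in $t$:
\[
g(t)=\sum_mg_mt^m=(-v^{\la-N+1}t;v^2)_d\;(v^{-\la-N+1}t;v^2)_{N-d}.
\]
Both products telescope in the ratio $g(vt)/g(v^{-1}t)$, and we find
\[
(1+v^{\la-N}t)(1-v^{-\la-N}t)\,g(vt)=(1+v^\nu t)(1-v^{-\nu}t)\,g(v^{-1}t).
\]
Compare the coefficients of $t^{m+1}$ and divide by $v-v^{-1}$:
\[
[m+1]g_{m+1}=\big(v^{-m}[\nu]-v^{m-N}[\la]\big)g_m-v^{-N}[N+1-m]g_{m-1}.
\]
After multiplication by $(\sqrt c)^{m+1}v^{m(m+1)/2}[m]!$, this is the recursion \eqref{eq:P} at $(x,y)=(\theta_\nu,\theta_\la)$. As $g_0=1$, it follows that
\[
P_m(\theta_\nu,\theta_\la)=(\sqrt c)^m\,v^{m(m-1)/2}\,[m]!\,g_m\qquad(m\ge0).
\]
The lemma follows from $g_{N+1}=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:P=Q}}
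By \eqref{eq:P}, the polynomial $P_{N+1}$ differs from $S$ by terms of total degree at most $N-1$. By \eqref{eq:lead} and \eqref{eq:S}, the same is true of $Q_{\ov p}$. So $R=P_{N+1}-Q_{\ov p}$ has total degree at most $N-1$.

Consider the pairs of integers $(\nu,\la)$ with
\begin{equation}\label{eq:grid}
|\nu|+|\la|\le N,\qquad \ov\la=\ov p,\qquad \ov\nu=\ov N+\ov p.
\end{equation}
For such a pair, $P_{N+1}(\theta_\nu,\theta_\la)=0$ by Lemma~\ref{lem:zeros}. If $r+s=N+1$, then $r>|\nu|$ or $s>|\la|$. So by \eqref{eq:roots}, every summand of \eqref{eq:Q} also vanishes at $(\theta_\nu,\theta_\la)$. Hence $R(\theta_\nu,\theta_\la)=0$.

List the integers of parity $\ov p$ as $\la_1,\la_2,\dots$ in the order $0,2,-2,4,-4,\dots$ or $1,-1,3,-3,\dots$. Then $|\la_n|\le n$. For $1\le n\le N$, the number of $\nu$ for which $(\nu,\la_n)$ satisfies \eqref{eq:grid} is $N+1-|\la_n|\ge N+1-n$. Suppose inductively that
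\[
R=(y-\theta_{\la_1})\cdots(y-\theta_{\la_{n-1}})\,R_n.
\]
Then $R_n(x,\theta_{\la_n})$ has degree at most $N-n$ and at least $N+1-n$ roots. So it is zero, and $y-\theta_{\la_n}$ divides $R_n$. Thus $R$ is divisible by a polynomial of degree $N$, and therefore $R=0$. \qed

\begin{thebibliography}{BWW25}

\bibitem[BK15]{BK15} M. Balagovi\'c and S. Kolb, \emph{The bar involution for quantum symmetric pairs}, Represent. Theory \textbf{19} (2015), 186--210.

\bibitem[BW18]{BW18} H. Bao and W. Wang, \emph{A new approach to Kazhdan-Lusztig theory of type $B$ via quantum symmetric pairs}, Ast\'erisque \textbf{402} (2018).

\bibitem[BV14]{BV14} P. Baseilhac and T.T. Vu, \emph{Analogues of Lusztig's higher order relations for the $q$-Onsager algebra}, arXiv:1312.3433.

\bibitem[BeW18]{BeW18} C. Berman and W. Wang, \emph{Formulae of $\imath$-divided powers in $\U_q(\mathfrak{sl}_2)$}, J. Pure Appl. Algebra \textbf{222} (2018), 2667--2702.

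\bibitem[BWW25]{BWW25} J. Brundan, W. Wang and B. Webster, \emph{Categorification of quasi-split iquantum groups}, arXiv:2505.22929.

\bibitem[Ca23]{Ca23} Z. Carlini, \emph{A new approach to the $\imath$Serre and Serre-Lusztig relations for $\imath$quantum groups}, arXiv:2301.00941.

\bibitem[CKY21]{CKY21} W.R. Casper, S. Kolb and M. Yakimov, \emph{Bivariate continuous $q$-Hermite polynomials and deformed quantum Serre relations}, arXiv:2002.07895.

\bibitem[CRZ26]{CRZ26} J. Chen, S. Ruan and H. Zhu, \emph{Quantum supersymmetric pairs and the Serre relations via iHopf algebras}, arXiv:2609.13977.

\bibitem[CLW18]{CLW18} X. Chen, M. Lu and W. Wang, \emph{A Serre presentation for the $\imath$quantum groups}, arXiv:1810.12475.

\bibitem[CLW21]{CLW21} X. Chen, M. Lu and W. Wang, \emph{Serre-Lusztig relations for $\imath$quantum groups}, arXiv:2001.03818.

\bibitem[CW23]{CW23} X. Chen and W. Wang, \emph{Formulae of $\imath$-divided powers in $\U_q(\mathfrak{sl}_2)$, III}, J. Algebra \textbf{619} (2023).

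\bibitem[DC19]{DC19} H. De Clercq, \emph{Defining relations for quantum symmetric pair coideals of Kac-Moody type}, arXiv:1912.05368.

\bibitem[DK19]{DK19} L. Dobson and S. Kolb, \emph{Factorisation of quasi $K$-matrices for quantum symmetric pairs}, Selecta Math. (N.S.) \textbf{25} (2019).

\bibitem[KS96]{KS96} R. Koekoek and R.F. Swarttouw, \emph{The Askey-scheme of hypergeometric orthogonal polynomials and its $q$-analogue}, arXiv:math/9602214.

\bibitem[Ko14]{Ko14} S. Kolb, \emph{Quantum symmetric Kac-Moody pairs}, Adv. Math. \textbf{267} (2014), 395--469.

\bibitem[KY21]{KY21} S. Kolb and M. Yakimov, \emph{Defining relations of quantum symmetric pair coideal subalgebras}, arXiv:2104.05625.

\bibitem[Koo93]{Koo93} T.H. Koornwinder, \emph{Askey-Wilson polynomials as zonal spherical functions on the $SU(2)$ quantum group}, SIAM J. Math. Anal. \textbf{24} (1993), 795--813.

\bibitem[Le99]{Le99} G. Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra \textbf{220} (1999), 729--767.

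\bibitem[Le03]{Le03} G. Letzter, \emph{Quantum symmetric pairs and their zonal spherical functions}, Transform. Groups \textbf{8} (2003), 261--292.

\bibitem[Lu93]{Lu93} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, Boston, 1993.

\bibitem[Z22]{Z22} W. Zhang, \emph{Relative braid group symmetries on $\imath$quantum groups of Kac-Moody type}, arXiv:2209.12860.

\end{thebibliography}

\end{document}
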